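# An Optimal Algorithm for Separable Convex Integer Programs of Small Dual Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimizing a separable convex function, given by a comparison oracle, over $\mathrm{Sol}=\{x\in\mathbb Z^n \mid Ax=b,\ l\le x\le u\}$, where $A$ has small entries and small dual treedepth. This covers $n$-fold and tree-fold programs. Up to a factor depending on the parameters, Hunkenschröder, Koutecký, Levin, and Vu solved this problem in time $n\log n\log\|u-l\|_\infty$, and conjectured that this is optimal.

We disprove the conjecture by giving a deterministic algorithm with running time $g(\mathrm{td}_D(A),\|A\|_\infty)\,(n+\log(1+|\mathrm{Sol}|))$. This is optimal, up to the factor $g$, for every individual constraint system, since $\log|\mathrm{Sol}|$ comparisons are always necessary. In particular, we match the lower bound $n\log\|u-l\|_\infty$, and we decide feasibility in strongly linear time.

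**Keywords:** integer programming, parameterized complexity, treedepth, $n$-fold, tree-fold, selection

## 1 Introduction

This paper concerns the problem

$$\min\{f(x)\mid Ax=b,\ l\le x\le u,\ x\in\mathbb Z^n\},\tag{IP}$$

where $A\in\mathbb Z^{m\times n}$, $b\in\mathbb Z^m$, $l,u\in\mathbb Z^n$, and $f(x)=\sum_j f_j(x_j)$ with every $f_j$ convex. The function $f$ is available only through an oracle that tells whether $f(x)>f(x')$. We write $\mathrm{Sol}$ for the set of feasible solutions.

The problem is NP-hard, but it becomes tractable when $\|A\|_\infty$ and the dual treedepth $\mathrm{td}_D(A)$ are small [6,7,9]. The fastest known algorithm in this regime is due to Hunkenschröder, Koutecký, Levin, and Vu [11]. It takes time

$$g(\mathrm{td}_D(A),\|A\|_\infty)\; n\log n\,\log\max(\|u-l\|_\infty,\|b\|_\infty).$$

They observed that $n\log\|u-l\|_\infty$ comparisons may be needed, and they matched this bound for small primal treedepth. For dual treedepth, they conjectured that the extra factor $\log n$ is unavoidable.

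### 1.1 Our Contribution

We show that the factor can be removed. The bound $n\log\|u-l\|_\infty$ is still only a worst case over all constraints, so we ask a finer question:

> *For fixed $A,b,l,u$, how much time is needed to minimize an unknown separable convex function?*

Let $d=\max(1,\mathrm{td}_D(A))$ and $\Delta=\max(1,\|A\|_\infty)$.

**Theorem 1.** *There is a deterministic algorithm which solves (IP) in time*
$$(2\Delta)^{2^{O(d)}}\,\bigl(n+\log(1+|\mathrm{Sol}|)\bigr).$$
*Conversely, for every feasible system $(A,b,l,u)$, every deterministic algorithm needs at least $\log|\mathrm{Sol}|$ oracle calls for some $f$.*

The algorithm is given neither $|\mathrm{Sol}|$ nor a feasible solution. Since $|\mathrm{Sol}|\le\prod_j(u_j-l_j+1)$, we obtain the following.

**Corollary 1.** *(IP) can be solved in time $(2\Delta)^{2^{O(d)}}\,n\log(2+\|u-l\|_\infty)$.*

This refutes the conjecture of [11] and removes the dependence on $b$. The parameter factor has the same form as in [11]. Under the Exponential Time Hypothesis, its doubly exponential dependence on $d$ is necessary [14].

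The main step is a fast algorithm for the following subproblem, in which $x\in\mathrm{Sol}$ and $\rho\in\mathbb N$ are given:

$$\min\{f(x+h)\mid Ah=0,\ l\le x+h\le u,\ \|h\|_1\le\rho,\ h\in\mathbb Z^n\}.\tag{$\ell_1$-IP}$$

**Theorem 2.** *There is a deterministic algorithm which solves ($\ell_1$-IP) in time $(2\Delta)^{2^{O(d)}}\,n\log(2+\rho/n)$.*

In [11], ($\ell_1$-IP) is solved for bounded $\rho$, and a scaling phase makes $n$ such steps at cost $\log n$ each. Theorem 2 performs a whole phase in linear time.

**Techniques.** We prove Theorem 2 by a recursion resembling the median-of-medians algorithm [2]. Selection among marginal costs identifies the few blocks of variables that may move far, and confines the others to short windows. The confined blocks are represented by a small deterministic sample. This locates the optimum up to a distance that is a small fraction of $n$. A second round of selections then fixes most variables, and we recurse on the rest.

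Theorem 1 follows by scaling. Before scaling, we make one pass from fine to coarse scales, which finds a central feasible point and determines the variables that matter on each scale.

### 1.2 Related Work

We omit parameter factors here. Jansen, Lassota, and Rohwedder [12] gave the first near-linear algorithm for $n$-fold programs with linear objectives. For linear objectives and small dual treedepth, Cslovjecsek et al. [4] achieved $n\log^{2^{O(d)}}n$ arithmetic operations. Feasibility of $n$-fold programs can be decided in linear time [5]. The recent algorithms for large coefficients [16] and for 4-block programs [13,15] use the algorithm of [11] as a subroutine. The $\Omega(n\log n)$ lower bound for the data structure of [11] does not affect us, as it comes from listing augmenting steps in sorted order.

For the single constraint $\sum_jx_j=B$ with $x\ge0$, Frederickson and Johnson [8] obtained the bound $O(n\log(2+B/n))$ using selection. Theorem 1 extends their result to all matrices of small dual treedepth.

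We use several known ideas. Scaling with proximity goes back to Hochbaum and Shanthikumar [10]. Discarding a constant fraction of the variables is the prune-and-search method of Megiddo [17]. Sampling deterministically within small groups follows the construction of $\varepsilon$-approximations, as used by Chazelle and Matoušek [3]. Penalized slack variables are a standard way to make value functions finite, see e.g. [16].

## 2 Preliminaries

Logarithms are binary, and $A_S$ consists of the columns of $A$ indexed by $S$. The letter $C$ denotes a quantity bounded by $(2\Delta)^{2^{O(d)}}$, which may change between occurrences. We write $\langle\sigma\rangle$ for the largest power of two not exceeding $\max(1,\sigma)$, so that $\sigma/2<\langle\sigma\rangle\le\sigma+1$.

Let $\lambda(n,D)=n\log(2+D/n)$. This function is increasing in both arguments, concave, and homogeneous. Hence $\sum_i\lambda(n_i,D_i)\le\lambda(\sum_i n_i,\sum_i D_i)$. Also $\lambda(n,D)\le n+D$.

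We count arithmetic operations, including rounding. The oracle is called only on integer points of the box. By separability, a call is determined by the coordinates in which the two points differ, and we charge one unit for each of them.

**Treedepth.** A *td-decomposition* of a matrix is a rooted forest on its rows such that the nonzero rows of each column lie on one root-leaf path. The least height of such a forest is $\mathrm{td}_D(A)$. We *attach* each column to its deepest nonzero row.

As in [11], $A$ is given in sparse form together with an optimal decomposition, which can be computed in time $Cn$ [19]. Zero rows are checked and discarded, so $m\le dn$. The induced decomposition of $A_S$ can be built in time $O(d|S|)$.

**Conformal decompositions.** We write $g\sqsubseteq h$, and call $g$ *conformal* to $h$, if each $g_j$ lies between $0$ and $h_j$. The following standard fact uses only that the increments of each $f_j$ are nondecreasing. It therefore holds for functions with values in any ordered abelian group.

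**Proposition 1.** *If $x,x',g$ are integer vectors with $g\sqsubseteq x'-x$, then $f(x+g)+f(x'-g)\le f(x)+f(x')$. Moreover, $x+g$ and $x'-g$ lie in every box containing $x$ and $x'$.*

The norm bound in the next lemma is known, see [6,14]. We include the proof because we need its running time.

**Lemma 1.** *Let $B$ be an integer matrix with $n$ columns, entries of absolute value at most $a\ge1$, and a td-decomposition of height $t$. Every integer $h\in\ker B$ is a sum of nonzero integer vectors $g\in\ker B$ with $g\sqsubseteq h$ and $\|g\|_1\le(2a+1)^{2^t-1}$. They can be found in time $(2a)^{2^{O(t)}}(n+\|h\|_1)$.*

*Proof.* Write $h$ as a sum of $\|h\|_1$ signed unit vectors, and process the rows bottom-up. When we reach a row $v$, consider the current vectors supported on the columns attached in its subtree. They are annihilated by all rows below $v$ and have norm at most some $\gamma$. Their values in row $v$ lie in $[-a\gamma,a\gamma]$ and sum to zero.

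Push these vectors on a stack. Whenever the sum of the values on the stack is nonzero, choose a value of the opposite sign next. When the sum equals that of a shorter, possibly empty, prefix of the stack, pop the vectors above this prefix and merge them.

All sums stay in $[-a\gamma,a\gamma]$. So a merged vector has at most $2a\gamma+1$ constituents and norm at most $(2a+1)\gamma^2$, and it is annihilated by $v$. Induction on the height gives both claims. ∎

We call the summands *pieces*. Put $G=(2\Delta+1)^{2^{2d}}$. This bounds the norm of pieces whenever $a\le\Delta$ and $t\le2d$.

**Lemma 2.** *Let $h$ be a sum of integer vectors conformal to $h$, and let $e$ be an integer vector. After discarding at most $\|e\|_1$ summands, every sum of remaining summands is conformal to $h-e$.*

*Proof.* For each $j$, discard $|e_j|$ summands that are nonzero at $j$, or all of them if there are fewer. ∎

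**Proposition 2 (Olson [18]).** *Let $s_1,\dots,s_N$ be powers of two. Every sequence of more than $\sum_i(s_i-1)$ elements of $\bigoplus_i\mathbb Z/s_i\mathbb Z$ has a nonempty subsequence with sum zero.*

## 3 Scaling Algorithm

In this section we derive Theorem 1 from Theorem 2.

### 3.1 An Initial Solution

**Lemma 3.** *In time $Cn$ we can decide whether $\{x\in\mathbb R^n\mid Ax=b,\ l\le x\le u\}$ is nonempty. If it is, we can also find a vertex and the range of every variable.*

*Proof.* Zero columns are handled separately. We first show that the polytopes we need have short descriptions. Let $P$ be defined by the bounds on some of the variables and by some of the equations. Let $Q$ be its image under an integer matrix with at most $d$ rows and entries at most $\Delta$ in absolute value.

Each edge of $P$ is parallel to an integer kernel vector of minimal support, and hence to a piece of that vector. So the direction space of every face of $Q$ is spanned by integer vectors with entries at most $\Delta G$. By Cramer's rule, $Q$ is described by inequalities whose normals are integer vectors with entries at most $d!(\Delta G)^d$.

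We store $Q$ by the values of its support function on these $C$ normals. Minkowski sums become sums of stored values. Every other operation below consists of $C$ linear programs with at most $2d$ variables and $C$ constraints, which we solve by enumerating bases.

Treat each column as a child of the row to which it is attached. For a node $v$, let $Q_v$ be the set of contributions to the rows above $v$ that the columns in its subtree can make, subject to the equations in that subtree. For a column, $Q_v$ is a segment. For a row, it arises from the sum of the children's polytopes by fixing the last coordinate to $b_v$. A bottom-up pass computes all $Q_v$ or detects infeasibility.

Going top-down, we split each contribution among the children one at a time, always taking the lexicographically smallest possible share. Each choice restricts us to a face, so we end at a vertex.

A second top-down pass computes, for each node, the set of its contributions in feasible points. This set is determined by the corresponding set of its parent, its own polytope, and the sum of its siblings' polytopes. The support function of that sum is a difference of two stored ones. At a column, we obtain its range. ∎

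**Lemma 4.** *In time $Cn$ we can find a point of $\mathrm{Sol}$ or decide that there is none.*

*Proof.* Round down the vertex from Lemma 3 to get $\tilde x$, and let $\xi^0=b-A\tilde x$. Then $\|\xi^0\|_1\le d\Delta n$. Consider minimizing $\|\xi\|_1$ subject to $Ax+\xi=b$, $l\le x\le u$, and $|\xi_i|\le|\xi^0_i|$. The point $(\tilde x,\xi^0)$ is feasible.

If $x\in\mathrm{Sol}$, decompose $(x-\tilde x,-\xi^0)$ and keep only the pieces with a nonzero $\xi$-part. This gives a point of value zero within distance $G\|\xi^0\|_1$ of $(\tilde x,\xi^0)$. So one call of Theorem 2 suffices. ∎

### 3.2 Choosing the Scales

**Lemma 5.** *Given a point of $\mathrm{Sol}$, we can compute $z\in\mathrm{Sol}$ and sets $\{1,\dots,n\}=S_0\supseteq S_1\supseteq\dots\supseteq S_p=\emptyset$ in time $C\sum_i|S_i|$ such that:*

*(a) every $x\in\mathrm{Sol}$ that agrees with $z$ outside $S_i$ satisfies $\sum_{j\in S_i\setminus S_{i+1}}|x_j-z_j|\le3G\,2^i|S_i|$;*

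*(b) $\sum_i|S_i|\le C(n+\log|\mathrm{Sol}|)$.*

*Proof.* Call $\min(x_j-l_j,u_j-x_j)$ the *margin* of $j$ at $x$. Start with the given point as $z$. In round $i=0,1,\dots$ put $s=2^i$. At the start of the round, each $j\in S_i$ has margin at least $s-1$ at $z$.

Consider the feasible points of $z+s\mathbb Z^{S_i}$ that keep these margins at least $s-1$. Replace $z$ by one of them for which the set $I$ of indices in $S_i$ with margin at least $2s-1$ is largest. Let $S_{i+1}$ be the union of the supports of the vectors in $\ker A_I$. Stop when this set is empty.

*Running time.* Write the points considered as $z+sh$, where $A_{S_i}h=0$ and $l'\le h\le u'$. The margin of $j$ is at least $2s-1$ exactly when $l'_j<h_j<u'_j$. So we maximize the separable concave function $\sum_j\min(h_j-l'_j,\,u'_j-h_j,\,1)$.

Take a maximizer, and for each coordinate in its support keep one piece that is nonzero there. The sum of the kept pieces is conformal to the maximizer and has the same support, so it is also a maximizer. Thus Theorem 2 applies with $\rho=G|S_i|$. We find $S_{i+1}$ by applying Lemma 3 to $A_Ih=0$, $\|h\|_\infty\le1$. The round takes time $C|S_i|$.

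*Proof of (a).* Later rounds change only coordinates in $S_{i+1}$, so we may take $z$ as it is after round $i$. Decompose $x-z$. A piece whose support meets $S_i\setminus S_{i+1}$ also meets $S_i\setminus I$, by the definition of $S_{i+1}$. It suffices to show that there are at most $3s|S_i|$ such pieces.

Suppose there are more. For each $j\in S_i$, set aside $2s-1$ of them that are nonzero at $j$, or all if there are fewer. More than $(s-1)|S_i|$ remain. By Proposition 2, a nonempty subset of these has a sum $g\in s\mathbb Z^{S_i}$.

If $g_j>0$, then $l_j+2s-1\le z_j+g_j\le x_j-(2s-1)$, and the case $g_j<0$ is symmetric. So at $z+g$, every index in $I\cup\operatorname{supp}(g)$ has margin at least $2s-1$. This contradicts the choice of $I$.

*Proof of (b).* Let $\kappa=\lceil G\log(2^{d+1}\Delta)\rceil+1$ and $B=2^{\kappa-1}$. Fix $S=S_i$ with $i\ge1$. The kernel of $A_S$ has a basis consisting of pieces, and their supports cover $S$. Hence $A_S$ has rank at most $(1-1/G)|S|$.

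On $\{0,\dots,B-1\}^S$, a row of $A_S$ with $n_v\ge1$ nonzeros takes at most $\Delta n_vB\le\Delta2^{n_v}B$ values, and $\sum_vn_v\le d|S|$. Looking at a row basis, we see that $A_S$ takes at most
$$B^{(1-1/G)|S|}(2^d\Delta)^{|S|}\le(B/2)^{|S|}$$
values. Some value is therefore taken at least $2^{|S|}$ times. Taking differences gives a set $\mathcal F_i$ of at least $2^{|S_i|}$ integer kernel vectors supported in $S_i$, with entries less than $B$ in absolute value.

Consider the points $z+\sum_{i\ge1}(2B)^{i-1}g_i$ with $g_i\in\mathcal F_{i\kappa}$. They are distinct, as one sees by reducing modulo successive powers of $2B$. They are also feasible: if $i$ is largest with $j\in S_{i\kappa}$, then coordinate $j$ changes by at most $2^{i\kappa}-1$, which does not exceed its margin.

Thus $\log|\mathrm{Sol}|\ge\sum_{i\ge1}|S_{i\kappa}|$. Since the sets are nested, $\sum_i|S_i|\le\kappa(n+\log|\mathrm{Sol}|)$. ∎

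*Proof (of Theorem 1).* Apply Lemmas 4 and 5, and let $X_i=\mathrm{Sol}\cap(z+2^i\mathbb Z^{S_i})$. Then $\{z\}=X_p\subseteq\dots\subseteq X_0=\mathrm{Sol}$. Suppose we know a minimizer $x'$ of $f$ on $X_{i+1}$, and let $x$ be a minimizer on $X_i$ closest to it in the $\ell_1$-norm. Decompose $(x-x')/2^i$.

The points $x'$ and $z$ agree outside $S_{i+1}$. By Lemma 5(a), at most $3G|S_i|$ pieces meet $S_i\setminus S_{i+1}$. If there were more than $|S_i|$ other pieces, a nonempty subset of them would have a sum $g\in2\mathbb Z^{S_{i+1}}$. Then $x'+2^ig\in X_{i+1}$, so Proposition 1 would make $x-2^ig$ a closer minimizer on $X_i$.

Hence $\|x-x'\|_1/2^i\le4G^2|S_i|$. Theorem 2, applied to $A_{S_i}$ and the objective $h\mapsto f(x'+2^ih)$, finds a minimizer on $X_i$ in time $C|S_i|$. Lemma 5(b) bounds the total time.

For the lower bound, every $z\in\mathrm{Sol}$ is the unique minimizer of $f(x)=\|x-z\|_1$. So the binary decision tree of an algorithm has at least $|\mathrm{Sol}|$ leaves. ∎

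## 4 Blocks & Proximity Bounds

We now turn to Theorem 2. We first pass to a form of the problem in which subproblems are always feasible and have unique optima.

**Costs.** For a variable $j$ and $t\in\mathbb Z$, let $\bar t$ be the point of $[l_j,u_j]$ nearest to $t$. We drop the bounds and give the variable the cost
$$F_j(t)=\bigl(|t-\bar t|,\ f_j(\bar t),\ t\,e_j\bigr),$$
where $e_j$ is a unit vector and tuples are ordered lexicographically. The increments of $F_j$ are nondecreasing, so Proposition 1 holds for $F=\sum_jF_j$.

The function $F$ is injective, and its first entry tends to infinity. Thus it has a unique minimizer on every nonempty set of integer points. Two values of $F$ can be compared in time proportional to the number of coordinates in which the points differ. All these properties survive deleting variables and substituting $t_0+st$ for $t$, where $s\ge1$.

**Definition 1 (Blocks).** A *$d$-block*, or *cell*, consists of a vector $a\in\mathbb Z^d$ with $\|a\|_\infty\le\Delta$ and of integer variables $x_0,x_1,\dots,x_d$ with costs as above. Its *interface* is $ax_0+(x_1,\dots,x_d)$.

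For $1\le k<d$, a *$k$-block* consists of a nonempty list of $(k+1)$-blocks, its *children*, and of one equation. The equation states that the sum of the children's interfaces has last coordinate zero. The first $k$ coordinates of this sum form the interface of the block. The *size* $n_c$ of a block $c$ is its number of cells.

Because of the slack variables $x_1,\dots,x_d$, a $k$-block $c$ can attain every interface $y\in\mathbb Z^k$. Let $x_c(y)$ be its best assignment with interface $y$, and let $\phi_c(y)$ be the cost of that assignment.

**Definition 2 (Problems).** A *$k$-problem* consists of a list of $k$-blocks $c$, possibly unbounded integer boxes $Y_c\subseteq\mathbb Z^k$ called *windows*, and a *target* in $\sum_cY_c$. Its size is $\sum_cn_c$.

A *point* is an assignment that satisfies the equations of all blocks and has interfaces $y_c\in Y_c$. Its *total* is $\sum_cy_c$. The *optimum* is the best point whose total is the target.

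A point is *stable* if it is the best point with its own total. It is *blockwise optimal* if each block $c$ is at $x_c(y_c)$. Stable points are blockwise optimal, and they remain stable when restricted to any set of blocks. The *distance* between two points is $\|y-y'\|_1=\sum_c\|y_c-y'_c\|_1$.

A problem is *centered* if $0$ is a blockwise optimal point. By translation, we can center a problem at any blockwise optimal point. A centered problem has *radius* $D$ if its optimum is at distance at most $D$ from $0$.

**Lemma 6 (Proximity).** *Let $x$ be a stable point with total $\beta$. Let $x'$ be the best point with total $\beta'$ among those at which $N\ge0$ given integer linear forms have prescribed residues modulo powers of two $s_1,\dots,s_N$. Then*
$$\|x-x'\|_1+\|y-y'\|_1\le G\Bigl(\|\beta-\beta'\|_1+\sum_i(s_i-1)\Bigr).$$

*Proof.* Regard the interfaces $y_c$ and the total as additional variables. The resulting homogeneous system has a td-decomposition of height at most $2d$. At its top are the $k$ rows defining the total. Below them, each block has the $k$ rows defining its interface, followed by its own equations.

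Decompose $(x-x',y-y',\beta-\beta')$. At most $\|\beta-\beta'\|_1$ pieces change the total. Suppose there are more than $\sum_i(s_i-1)$ other pieces. By Proposition 2, a nonempty subset of them has a sum that changes none of the residues. Let $g\ne0$ be its $x$-part.

Both $x'+g$ and $x-g$ respect the windows. By uniqueness, $F(x'+g)>F(x')$ and $F(x-g)>F(x)$. This contradicts Proposition 1. ∎

**Lemma 7 (Reoptimization Lemma).** *There are $C\ge\tau_1\ge\dots\ge\tau_d$ such that a centered $k$-problem of size $n$ and given radius $D$ can be solved in time $\tau_k\lambda(n,D)$.*

We postpone the proof of Lemma 7 and first deduce Theorem 2.

*Proof (of Theorem 2).* Introduce variables $h_j^+,h_j^-,\sigma\in[0,\rho]$ with zero objective, and consider the system
$$\sum_j(h_j^++h_j^-)+\sigma=\beta,\qquad Ah=0,\qquad h_j-h_j^++h_j^-=0\quad(1\le j\le n),$$
with $l-x\le h\le u-x$. Make the first row a new root. Make the row of $h_j$ a new leaf below the row to which column $j$ is attached, or below the root if that column is zero. The height is at most $d+2$. We rename $d+2$ to $d$, which does not affect the meaning of $C$.

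Give each variable its own cell, whose slack variables have bounds $[0,0]$ and zero objective. Hang the cell from the deepest row containing the variable, using a path of zero rows so that all cells have the same depth. The children of the root now form a $1$-problem of size $3n+1$, with unbounded windows and target $\beta$.

For $\beta=0$, the only point within all bounds is $0$. So $0$ is stable and the problem is centered. For $\beta=\rho$, the $h$-parts of the points within all bounds are exactly the feasible solutions of ($\ell_1$-IP). Hence the optimum solves ($\ell_1$-IP). The radius is $G\rho$ by Lemma 6, and Lemma 7 gives the running time. ∎

We prove Lemma 7 by downward induction on $k$ and, for fixed $k$, by induction on $n$. From now on we assume it for all larger $k$. The quantities $C$ below never depend on the $\tau_i$.

**Moving a block.** Let $c$ be a $k$-block, and write $\hat x_c(y)=(x_c(y),y)$. Lemma 6, applied to the single block $c$, gives
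$$\|\hat x_c(y)-\hat x_c(y')\|_1\le G\|y-y'\|_1.\tag{1}$$

Given $x_c(y)$, we can compute $x_c(y')$ in time
$$\tau_{k+1}\lambda(n_c,G\|y-y'\|_1)\le C\tau_{k+1}(n_c+\|y-y'\|_1).\tag{2}$$
For $k<d$, this is the $(k+1)$-problem on the children, with unbounded windows and target $(y',0)$. Centered at $x_c(y)$, it has radius $G\|y-y'\|_1$ by Lemma 6. For a cell, it is a binary search over $x_0$ within the range given by (1), and we set $\tau_{d+1}=O(d)$.

## 5 Selection and Sensitivity

Our goal here is to show that, when the optimum is close, most variables can be fixed in linear time. Put
$$G'=(2G+1)^{2^d},\qquad\Gamma=(G')^5,\qquad T=\{t\in\mathbb Z^k\mid0<\|t\|_1\le G\}.$$
Then $|T|\le G'$ and $4G^2\le G'$.

**Lemma 8.** *Consider a centered $k$-problem of size $n$ and a number $D$. Call a stable point with $\|y\|_1\le D$ a candidate.*

*(a) In time $C\tau_{k+1}n$ we can find a set $H$ of at most $\Gamma D$ blocks such that every candidate has $y_c=0$ for all $c\notin H$.*

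*(b) Given weights $L_c\ge1$, in time $C\tau_{k+1}(n+\sum_cL_c)$ we can find a set $H$ with $\sum_{c\in H}L_c\le\Gamma D$ such that every candidate has $\|y_c\|_1\le\Gamma L_c$ for all $c\notin H$.*

*Proof.* If $D<1$, take $H=\emptyset$. So assume $D\ge1$.

The vectors $\hat x_c(y)$ lie in the kernel of the system formed by the equations of $c$ and the definition of its interface. The *type* of a kernel vector is its interface part. Every piece of $\hat x_c(y)$ has its type in $T$, because a piece of type zero would contradict Proposition 1 and the uniqueness of $x_c(0)$ and $x_c(y)$. We use two facts.

- **Exchange.** Suppose $y,y'\in Y_c$ and an integer kernel vector of type $t$ is conformal to $\hat x_c(y')-\hat x_c(y)$. By Proposition 1, $y+t$ and $y'-t$ lie in $Y_c$, and
$$\phi_c(y+t)-\phi_c(y)\le\phi_c(y')-\phi_c(y'-t).$$
- **Stability.** At a stable point, there are no blocks $c\ne c'$ and $t\ne0$ with $y_c-t\in Y_c$, $y_{c'}+t\in Y_{c'}$, and
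$$\phi_{c'}(y_{c'}+t)-\phi_{c'}(y_{c'})\le\phi_c(y_c)-\phi_c(y_c-t).$$

(a) For each $t\in T$, consider the blocks with $t\in Y_c$. Put into $H$ the $\lfloor D\rfloor+1$ of them with the smallest $\phi_c(t)-\phi_c(0)$, or all of them if there are fewer.

Suppose a candidate has $y_c\ne0$ with $c\notin H$, and let $t$ be the type of a piece of $\hat x_c(y_c)$. By exchange, $t\in Y_c$ and $\phi_c(t)-\phi_c(0)\le\phi_c(y_c)-\phi_c(y_c-t)$. One of the blocks selected for $t$ has interface zero in the candidate. This contradicts stability.

(b) Blocks with $L_c\ge D$ satisfy the conclusion automatically, so we ignore them. For any other block $c$, let $r=\lceil2G(G')^2L_c\rceil$. For each $t\in T$ with $rt\in Y_c$, compute $x_c(rt)$.

The vector $(x_c(rt),r)$ lies in the kernel of the system formed by the equations of $c$ and the condition that the interface is $t$ times a new variable. This system has height at most $d$ and entries at most $G$. Decompose the vector by Lemma 1 into pieces of norm at most $G'$. Their last coordinates sum to $r$, so some $q\in\{1,\dots,G'\}$ is the last coordinate of at least $r/(G')^2>GL_c$ pieces. Choose one such $q$, and put $c$ into the *class* $(t,q)$ with the key
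$$\mu_c(t)=\phi_c(rt)-\phi_c((r-q)t).$$
A block belongs to at most one class for each $t$.

*Claim 1. If $c$ is in class $(t,q)$, $y\in Y_c$, and $\|y\|_1\le L_c$, then $y+qt\in Y_c$ and $\phi_c(y+qt)-\phi_c(y)\le\mu_c(t)$.*

The decomposition above writes $\hat x_c(rt)$ as a conformal sum of kernel vectors, more than $GL_c$ of which have type $qt$. By (1), $\|\hat x_c(y)\|_1\le GL_c$. By Lemma 2, one of them is conformal to $\hat x_c(rt)-\hat x_c(y)$. Exchange gives the claim.

*Claim 2. If $y\in Y_c$ and $\|y\|_1>\Gamma L_c$, then $c$ is in some class $(t,q)$ with $y-qt\in Y_c$ and $\mu_c(t)\le\phi_c(y)-\phi_c(y-qt)$.*

Some type $t$ occurs among the pieces of $\hat x_c(y)$ at least $\Gamma L_c/(G|T|)\ge G^2r+G'$ times. In particular $rt\sqsubseteq y$, so $rt\in Y_c$ and $c$ is in a class $(t,q)$. By (1), $\|\hat x_c((r-q)t)\|_1\le G^2r$. By Lemma 2, some $q$ of these pieces have a sum conformal to $\hat x_c(y)-\hat x_c((r-q)t)$. Exchange gives the claim.

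For each class, put into $H$ the shortest initial segment, in order of increasing keys, that has weight at least $D$. If there is none, take the whole class. Each class contributes weight less than $2D$, so the total weight is at most $2|T|G'D\le\Gamma D$.

Suppose a candidate has $\|y_c\|_1>\Gamma L_c$ with $c\notin H$, and take the class from Claim 2. Its selected segment has weight at least $D$, so it contains a block $c'$ with $\|y_{c'}\|_1\le L_{c'}$. Since $\mu_{c'}(t)\le\mu_c(t)$, Claims 1 and 2 contradict stability.

*Running time.* In both parts, each block is moved $C$ times, at the cost given by (2). The decompositions take time $C(n_c+L_c)$ per block.

By (1), each key is the cost difference of two assignments that differ in at most $C$ coordinates. Distinct blocks have disjoint variables, so two of their keys can be compared by one comparison of values of $F$, in time $C$. The selected sets are found by weighted linear-time selection [2]. ∎

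For $0<\eta<1$, define $\delta(\eta)=\Gamma^4(\eta/\Gamma^4)^{2^d}$. Note that $\delta(\eta)\le\eta$.

**Lemma 9.** *Given a centered $k$-problem of size at most $n$, in time $C\tau_{k+1}n$ we can find a set of at most $\eta n$ cells outside which every stable point with $\|y\|_1\le\delta(\eta)n$ vanishes.*

*Proof.* Let $\delta_i=\Gamma^4(\eta/\Gamma^4)^{2^{d-i}}$. Then $\delta_0=\delta(\eta)$ and $\delta_{i+1}=\Gamma^2\sqrt{\delta_i}\le\eta$ for $i<d$. We proceed recursively. At recursion depth $i$ we have a problem of size at most $n'$ and the bound $D=\delta_in'$. Put $\theta=\sqrt{\delta_i}<1$.

Apply Lemma 8(a) to the blocks with $n_c\le1/\theta$. Apply Lemma 8(b), with $L_c=\theta n_c$, to the other blocks. Each call selects blocks of total size at most $\Gamma\theta n'$, and we keep all their cells.

The stable points in question vanish on the unselected blocks of the first kind. An unselected block of the second kind has $\|y_c\|_1\le\Gamma\theta n_c$. By Lemma 6, its children are then at a stable point within distance $G\Gamma\theta n_c\le\delta_{i+1}n_c$ of zero. We recurse on these children with $n'=n_c$.

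Cells are always of the first kind, so there are at most $d$ levels of recursion. Each level takes time $C\tau_{k+1}n$ and keeps at most $2\Gamma\sqrt{\delta_i}\,n\le2\eta n/\Gamma$ cells. Since $2d\le\Gamma$, the lemma follows. ∎

From here on we also assume Lemma 7 for $k$-problems of size less than $n$.

**Corollary 2.** *Given a $k$-problem of size at most $n$ and a blockwise optimal point within distance $\delta(\eta)n$ of its optimum, we can find the optimum in time $(C\tau_{k+1}+2\eta\tau_k)n$.*

*Proof.* Center the problem at the given point. Delete the cells outside the set from Lemma 9, along with any blocks that become empty. What remains is a centered problem with the same optimum, size at most $\eta n$, and radius $\eta n$. It is solved in time $\tau_k\lambda(\eta n,\eta n)\le2\eta\tau_kn$. ∎

## 6 Dual Algorithm

It remains to find a point close enough for Corollary 2. We fix the following constants, in this order:

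- $\alpha=\delta(1/16)$ and $N_1=(33\Gamma Gd/\alpha)^d$;
- $M$ is the least power of two with $M\ge64N_1\log(\Gamma^4M)$;
- $W=\Gamma^3M$ and $\varepsilon=\delta(1/M)/(\Gamma M)$;
- $X=8d^2MW/\varepsilon$, and $K$ is the least power of two with $K\ge X^6$.

All of them, and their reciprocals, are at most $C$.

Twice we will choose one solution from each of at most $C$ lists of length at most $C$, so as to obtain the best combination with a prescribed total. In both cases the partial sums of totals lie in a set of size at most $C$. Dynamic programming over the partial sums then needs $C$ comparisons, each taking time $C$ per cell involved.

### 6.1 Sampling

A *group* is a set of $K$ blocks whose sizes lie in $[w,2w)$ for a common power of two $w$. A problem is *regular* if its blocks are partitioned into groups and $Y_c\subseteq[-Wn_c,Wn_c]^k$ for all $c$.

**Lemma 10.** *A centered regular $k$-problem of size at most $n$ can be solved in time $\bigl(C\tau_{k+1}+6\tau_k\log(\Gamma^4M)/M\bigr)n$.*

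*Proof.* Choose interfaces in the windows that sum to the target, move the blocks there, and center the problem. This takes time $C\tau_{k+1}n$. Now the target is zero and $Y_c\subseteq[-2Wn_c,2Wn_c]^k$.

Let $y^*$ denote the interfaces of the optimum. For a group $S$, let $y_S^*$ be their restriction to $S$ and $\beta_S^*$ its total. Then $\sum_S\beta_S^*=0$.

*Tables.* Fix a group $S$ with parameter $w$. Let $s=\langle\varepsilon w\rangle$ and $e_S=d\varepsilon Kw$. Move each block of $S$ to every interface in $Y_c\cap s\mathbb Z^k$. For each total $\beta$ attainable with such interfaces, compute the best such point of $S$, and call its interfaces $y^\beta$.

This table has at most $(8KWw/s+1)^d\le(KX)^d$ entries, and it takes time $C\tau_{k+1}Kw$ to compute. By Lemma 6,
$$\|y^\beta-y_S^*\|_1\le G\bigl(\|\beta-\beta_S^*\|_1+e_S\bigr).\tag{3}$$
Rounding every coordinate of $y_S^*$ towards zero to a multiple of $s$ shows that the table contains a total $\beta_S^\circ$ with $\|\beta_S^\circ-\beta_S^*\|_1\le e_S$.

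*The sample.* We find $R_S\subseteq S$ with $|R_S|\le2K/M$ such that every table entry satisfies
$$\Bigl\|M\sum_{c\in R_S}y_c^\beta-\beta\Bigr\|_1\le\varepsilon Kw.\tag{4}$$

We use the standard sample space of limited independence [1]. Identify $S$ with the field of $K$ elements, and take a random polynomial of degree less than $4d$. Put $c$ into $R_S$ if the value at $c$ lies in a fixed set of $K/M$ elements. The indicators $\chi_c$ are $4d$-wise independent with mean $1/M$.

It suffices to have $|\sum_cZ_c|\le\varepsilon K/d$ for $Z_c=M\chi_c-1$, and for $Z_c=(M\chi_c-1)y^\beta_{c,i}/w$ with every entry $\beta$ and coordinate $i$. These are at most $2d(KX)^d$ conditions. In each of them, the $Z_c$ have mean zero and absolute value at most $4MW$.

In the expansion of $\mathbb E(\sum_cZ_c)^{4d}$, a term vanishes unless it involves at most $2d$ distinct indices. So at most $K^{2d}(2d)^{4d}$ terms are nonzero. By Markov's inequality, a condition fails with probability at most
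$$\frac{K^{2d}(2d)^{4d}(4MW)^{4d}}{(\varepsilon K/d)^{4d}}=\Bigl(\frac{X^2}{K}\Bigr)^{2d}.$$
The total failure probability is at most $2d(X^5/K)^d<1$. We find a good polynomial by trying all $K^{4d}\le C$ of them.

*Solving the sample.* The blocks of $R=\bigcup_SR_S$, with target zero, form a centered problem of size at most $4n/M$. Its windows give it radius $2dW\cdot4n/M$. By induction, we find its optimum, with interfaces $y'$, in time $4\tau_kn\log(\Gamma^4M)/M$.

For each group, put $\hat\beta_S=M\sum_{c\in R_S}y'_c$ and choose a total $\beta_S$ in the table that is $\ell_1$-nearest to $\hat\beta_S$. The chosen entries together form a blockwise optimal point.

*Its distance from the optimum.* Let $e=\sum_Se_S\le d\varepsilon n$. By (3), the entry for $\beta_S^\circ$ is within $2Ge_S$ of $y_S^*$. Applying (4) to this entry gives
$$\Bigl\|M\sum_{c\in R_S}y_c^*-\beta_S^*\Bigr\|_1\le e_S+2GMe_S\le3GMe_S.\tag{5}$$
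Summing over the groups, we get $\|\sum_{c\in R}y_c^*\|_1\le3Ge$.

The restriction of the optimum to $R$ is stable, so Lemma 6 gives $\sum_{c\in R}\|y'_c-y_c^*\|_1\le3G^2e$. Together with (5), this yields $\sum_S\|\hat\beta_S-\beta_S^*\|_1\le6G^2Me$.

By the choice of $\beta_S$, we have $\|\beta_S-\beta_S^*\|_1\le e_S+2\|\hat\beta_S-\beta_S^*\|_1$. So by (3), the distance from our point to the optimum is at most
$$G(2e+12G^2Me)\le\Gamma M\varepsilon n=\delta(1/M)\,n.$$
Corollary 2 with $\eta=1/M$ finishes the proof. ∎

### 6.2 One Phase

**Lemma 11.** *A centered $k$-problem of size $n$, with target zero and radius $\Gamma n$, can be solved in time $(C\tau_{k+1}+\tau_k/4)n$.*

*Proof.* Apply Lemma 8(b) with $D=\Gamma n$ and $L_c=\Gamma^2Mn_c$. The selected blocks $H$ have total size at most $n/M$. For every other block, intersect its window with $[-Wn_c,Wn_c]^k$. This does not change the optimum.

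For each power of two $w$, form as many groups as possible from the blocks outside $H$ with sizes in $[w,2w)$. Fewer than $K$ blocks are left over for each $w$. The leftovers with $w\le n/(4KM)$ have total size at most $n/M$. We split the problem into the following *parts*:

- $P_1$ consists of $H$ and these small leftovers, and has size at most $2n/M$;
- $P_2$ consists of all the groups, and is regular;
- each remaining leftover is a part by itself, and there are at most $N_2=4KM$ of them.

Let $s=\langle\alpha n/(4Gd)\rangle$ and $s'=\langle\alpha n/(2GdN_2)\rangle$, so that $s'$ divides $s$. Let $x'$ be the best point with total zero in which $P_1$ and $P_2$ have totals in $s\mathbb Z^k$ and the other parts have totals in $s'\mathbb Z^k$. It exists because $0$ is such a point. By Lemma 6, its distance from the optimum is at most
$$Gd\bigl(2(s-1)+N_2(s'-1)\bigr)\le\alpha n.$$
In particular $\|y'\|_1\le2\Gamma n$, and the same bound holds for every partial sum of the parts' totals.

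On each part, $x'$ is stable. So we solve each part for every attainable target of norm at most $2\Gamma n$ in its lattice, and recover $x'$ by dynamic programming. The single blocks have at most $C$ targets each and take time $C\tau_{k+1}n$ in all.

The parts $P_1$ and $P_2$ have at most $(4\Gamma n/s+1)^d\le N_1$ targets each. The restriction of the optimum to $P_1$ is stable and within distance $\Gamma n$ of zero. By Lemma 6, each problem on $P_1$ therefore has radius $\Gamma n+3G\Gamma n\le\Gamma^2n$. By induction, it takes time
$$\tau_k\lambda(2n/M,\Gamma^2n)\le2\tau_kn\log(\Gamma^4M)/M.$$
Each problem on $P_2$ is solved by Lemma 10. Over all targets, the terms containing $\tau_k$ add up to at most
$$8N_1\tau_kn\log(\Gamma^4M)/M\le\tau_kn/8.$$

Finally, apply Corollary 2 to $x'$ with $\eta=1/16$. This takes time $(C\tau_{k+1}+\tau_k/8)n$. ∎

*Proof (of Lemma 7).* The target has norm at most $D$. Greedily choose interfaces in the windows that are conformal to the target and sum to it. Move the blocks there and center the problem. By (2) and the concavity of $\lambda$, this takes time $C\tau_{k+1}\lambda(n,D)$. The target is now zero and the radius is $2D$.

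For a power of two $s$, let $P^s$ be the problem in which all $(d+1)n$ variables are restricted to multiples of $s$. After dividing by $s$, this is again a $k$-problem with target zero. We solve $P^s$ for $s=\langle D/n\rangle,\dots,2,1$. These are at most $2\log(2+D/n)$ phases.

The first problem is centered. By Lemma 6, its radius after dividing by $s$ is at most $2D/s+G(d+1)n\le\Gamma n$. So Lemma 11 applies.

In a later phase, the optimum of $P^{2s}$ is the best point of $P^s$ with total zero and even coordinates. By Lemma 6, it is within distance $G(d+1)n\le\Gamma n$ of the optimum of $P^s$. Before using Lemma 11, we must make it blockwise optimal.

For $i=d,d-1,\dots,k$, replace the assignment of every $i$-block $v$ by the best one with the same interface. The old optimum was the best even assignment of $v$ with this interface. So for a cell, Lemma 6 reduces the task to a binary search within distance $G(d+1)$.

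For any other block, the children are already optimal for their interfaces, and these interfaces have not changed. By Lemma 6, centering the children gives an $(i+1)$-problem of radius $G(d+1)n_v$. Thus all replacements take time $C\tau_{k+1}n$. They do not change the interfaces of the $k$-blocks, so we can center $P^s$ and apply Lemma 11.

The total time is at most $(C\tau_{k+1}+\tau_k/2)\lambda(n,D)$, where $C$ is independent of the $\tau_i$. The induction therefore closes with $\tau_k=2C\tau_{k+1}$. Finally, $\tau_1=(2C)^d\tau_{d+1}\le(2\Delta)^{2^{O(d)}}$. ∎

*Remark.* The algorithm creates no long numbers. Each recursive call raises $k$ or divides the size by at least $16$, so the recursion has depth $O(d+\log n)$. The range searched, measured in the original units, grows by a factor of at most $C$ per call. In Lemma 3, the denominators of vertices divide $G!$, by Lemma 1 applied to the matrix $(A\ I)$.

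## Open Problems

For $n$-fold matrices, the parameter factor of [11] is only singly exponential in a polynomial of the block dimensions. Our analysis does not recover this, and it would be good to combine such a factor with Theorem 1. Also, the lower bound in Theorem 1 does not apply to linear objectives. Can those be optimized with $g(d,\Delta)\,n$ arithmetic operations, removing the polylogarithmic factor from [4]?
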